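\documentclass[12pt]{report}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sset}{\mathcal{S}}
\newcommand{\Xset}{\mathcal{X}}
\newcommand{\Yset}{\mathcal{Y}}
\newcommand{\Rset}{\mathcal{R}}
\newcommand{\Lset}{\mathcal{L}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Herm}{\mathsf{H}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\tL}{\widetilde{\Lambda}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\title{Symmetrizability and Superactivation of\\ Arbitrarily Varying Quantum Channels}
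\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We ask when an arbitrarily varying quantum channel can carry classical messages at a positive rate without shared randomness. Two settings are treated.

In the first, the jammer is unconstrained. The known criterion for zero capacity demands symmetrizability at every blocklength. We show that it cannot be truncated: for every $n$, there is a qubit channel with four states that is symmetrizable up to blocklength $n$ and has positive capacity. We then express the criterion through a pair of single-letter linear maps. For qubit inputs, it follows that the capacity vanishes if and only if one measurement symmetrizes the channel, which is a semidefinite feasibility problem.

In the second setting, the jammer is under a state constraint, and we show that the capacity can be superactivated. Two channels of zero capacity are constructed, whose joint capacity is within four bits of that of the noiseless channel with the same inputs. The inputs can be qubits, or of any even dimension. The jammers and the outputs are classical.
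\end{abstract}

\chapter*{Introduction}
\addcontentsline{toc}{chapter}{Introduction}

When the noise in a channel is chosen by an opponent, the first question is whether communication is possible at all. The standard model is the arbitrarily varying channel (AVC) of Blackwell \emph{et al.} \cite{BBT}, in which a jammer who knows the code selects a channel state for each use. If the sender and the receiver share no randomness, the jammer may be able to imitate a second codeword so well that the receiver cannot tell which one was sent. Such a channel is called symmetrizable.

For classical channels the question is well understood. Ahlswede \cite{A78} showed that the deterministic code capacity is either zero or equal to the random code capacity. Ericson \cite{Ericson} and Csisz\'ar and Narayan \cite{CN} proved that it is zero exactly when a single use of the channel is symmetrizable. Under a state constraint, positivity depends on whether the jammer can afford to symmetrize \cite{CN}. Since symmetrizing strategies can be run side by side, two channels that the jammer can afford to symmetrize remain useless together.

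Ahlswede and Blinovsky \cite{AB} extended the single-letter criterion to classical inputs and quantum outputs. Quantum inputs were treated by Ahlswede, Bjelakovi\'c, Boche and N\"otzel \cite{ABBN,ABBN10}. They proved that an arbitrarily varying quantum channel (AVQC) has zero capacity if and only if it is symmetrizable at \emph{every} blocklength. They also introduced a single-letter sufficient condition, qc-symmetrizability, in which the jammer obtains its state by measuring a fictitious input. Boche and N\"otzel \cite{BN13,BN14} simplified the criterion, and observed that blocklength one is enough if the codewords are separable. The corresponding problem for quantum jammers is raised in \cite{BDNW}. To the best of our knowledge, three questions have remained unanswered even for classical jammers. Does some finite blocklength decide positivity? Is qc-symmetrizability necessary for zero capacity? Can two AVQCs of zero capacity have a positive capacity together?

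The last phenomenon is called superactivation. It is known for the quantum capacity \cite{SY}, for zero-error capacities \cite{CCH}, and for the secrecy capacity of arbitrarily varying wiretap channels \cite{BS,BCDN}. Here we consider plain message transmission with vanishing error.

Our first model is the AVQC without constraints. We answer the first question in the negative. We then average the jammer's strategies over permutations of the channel uses, as in Ahlswede's robustification technique \cite{A86}, and reduce the criterion of \cite{ABBN} to a condition on two linear maps. For qubit inputs, this yields a positive answer to the second question and a negative answer to the third. For unconstrained channels of input dimension three or more we do not settle these two questions. We show instead that they are tied to the open problem of tensor-stable positive maps \cite{MRW}.

Our second model is the AVQC under a state constraint. Here we prove that superactivation occurs, already for qubit inputs. The main tool is a jamming strategy that no measurement can implement. It is computed in two passes over the codeword. The first pass is a causal sequence of measurements, and the second replaces their outcomes by cheap channel states, in reverse order.

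Chapter~\ref{chap:free} treats the AVQC without constraints, and Chapter~\ref{chap:cost} treats the AVQC under a state constraint. The proofs are in the appendices.

\chapter{The AVQC without Constraints}
\label{chap:free}

\section{Definitions and Previous Results}

\subsection{Notation}
All Hilbert spaces have finite dimension, and all alphabets are finite. The real vector space of Hermitian operators on $A$ is $\Herm(A)$, so that $\Herm(A^{\otimes n})=\Herm(A)^{\otimes n}$. A probability mass function (pmf) on $\Yset$ is regarded as a vector in $\R^{\Yset}$. We write $s^n=(s_1,\ldots,s_n)$ and $s_i^n=(s_i,\ldots,s_n)$. Rates are in bits, while the divergence $D(\cdot\|\cdot)$ is in nats.

For a qubit state $\rho$, let $r(\rho)=(\Tr\rho\sigma_1,\Tr\rho\sigma_2)$, where $\sigma_1,\sigma_2$ are the Pauli matrices with $\sigma_1+i\sigma_2=2\ket0\bra1$. Then $\|r(\rho)\|_2\le1$. For $x\in\R^2$, put $x\cdot\sigma=x_1\sigma_1+x_2\sigma_2$.

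\subsection{Channel Description}
An AVQC is a finite family $\W=\{\N_s\}_{s\in\Sset}$ of quantum channels from $A$ to $B$. A state sequence $s^n$ selects the channel $\N_{s^n}=\N_{s_1}\otimes\cdots\otimes\N_{s_n}$. The product of two AVQCs is $\W\otimes\W'=\{\N_s\otimes\N'_{s'}\}_{s,s'}$.

Our examples belong to the following class, which generalizes the binary adder channel of \cite{BBT}. We identify a POVM $\{M_y\}_{y\in\Yset}$ with the linear map $M(\rho)=(\Tr M_y\rho)_{y\in\Yset}$.

\begin{definition}[Pair channel]
Let $M$ be a POVM such that $M(\rho)$ is not the same for all states $\rho$, and let $q_s$, $s\in\Sset$, be pmfs on $\Yset$. Given the channel state $s$, the \emph{pair channel} measures its input with $M$ to obtain $Y$, draws $Y'\sim q_s$ independently, and outputs the unordered pair $\{Y,Y'\}$.
\end{definition}

\subsection{Coding}
A $(2^{nR},n)$ code consists of states $\rho_m$ on $A^{\otimes n}$ and a POVM $\{D_m\}$ on $B^{\otimes n}$, indexed by $2^{nR}$ messages. The codewords may be mixed and entangled. There is no shared randomness. The average probability of error given $s^n$ is
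\[
P_e(s^n)=1-2^{-nR}\sum_m\Tr\big(D_m\,\N_{s^n}(\rho_m)\big).
\]
A rate is achievable if there are codes with $\max_{s^n}P_e(s^n)\to0$ as $n\to\infty$. The supremum of the achievable rates is the deterministic code capacity $C(\W)$, or simply the capacity.

\subsection{Symmetrizability}
\begin{definition}
Let $\Rset$ be a set of states on $A^{\otimes n}$. A family of pmfs $J(\cdot|\rho)$ on $\Sset^n$ \emph{symmetrizes} $\W$ on $\Rset$ if
\begin{equation}\label{eq:sym}
\sum_{s^n}J(s^n|\tau)\,\N_{s^n}(\rho)=\sum_{s^n}J(s^n|\rho)\,\N_{s^n}(\tau)\qquad\text{for all }\rho,\tau\in\Rset .
\end{equation}
The AVQC is \emph{$n$-symmetrizable} if such a family exists for every finite $\Rset$. It is \emph{qc-symmetrizable} if, for $n=1$ and some POVM $\{E_s\}$, the family $J(s|\rho)=\Tr E_s\rho$ satisfies \eqref{eq:sym} for all states.
\end{definition}

\begin{theorem}[{\cite[Section 8.1]{ABBN}}]\label{thm:ABBN}
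$C(\W)=0$ if and only if $\W$ is $n$-symmetrizable for every $n$.
\end{theorem}

For a POVM, both sides of \eqref{eq:sym} are bilinear in $(\rho,\tau)$. Hence, products of qc-symmetrizable AVQCs are qc-symmetrizable, using the product POVM. In particular, a qc-symmetrizable AVQC has zero capacity (\emph{cf.} \cite{ABBN10}).

\subsection{Tensor-Stable Positive Maps}
A linear map $\Psi$ between matrix algebras is \emph{tensor-stable positive} if $\Psi^{\otimes n}$ is positive for every $n$. It is \emph{trivial} if it is completely positive, or becomes so when followed by transposition.

\begin{theorem}[{\cite[Theorem 2]{MRW}}]\label{thm:MRW}
Every tensor-stable positive map defined on the $2\times2$ matrices is trivial.
\end{theorem}

A channel $\mathcal T$ is \emph{$\infty$-locally entanglement annihilating} if every output of every tensor power $\mathcal T^{\otimes n}$ is fully separable. It is not known whether non-trivial tensor-stable positive maps exist, nor whether an annihilating channel can fail to be entanglement breaking \cite{MRW}. Either would imply bound entanglement with a negative partial transpose. That consequence was recently proved by Faisal \cite{Faisal}, but his result does not supply such a map (see \cite{DBH}).

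\section{Results}

\subsection{Finite Blocklengths}
Consider the product of $k$ pair channels, not necessarily identical, with measurements $M^{(1)},\ldots,M^{(k)}$. Let $M^k=M^{(1)}\otimes\cdots\otimes M^{(k)}$ and $q_{s^k}=q^{(1)}_{s_1}\otimes\cdots\otimes q^{(k)}_{s_k}$. We say that a pmf $J$ \emph{simulates} the input state $\rho$ if
\begin{equation}\label{eq:simul}
\sum_{s^k}J(s^k)\,q_{s^k}=M^k(\rho).
\end{equation}
For each $i$, fix states $\tau_0^{(i)},\tau_1^{(i)}$ with $M^{(i)}(\tau_0^{(i)})\ne M^{(i)}(\tau_1^{(i)})$. We call $\tau_0=\bigotimes_i\tau_0^{(i)}$ and $\tau_1=\bigotimes_i\tau_1^{(i)}$ \emph{reference states}.

\begin{lemma}\label{lem:pair}
If $J(\cdot|\rho)$ simulates $\rho$ for every $\rho\in\Rset$, then $J$ symmetrizes the product of pair channels on $\Rset$. If $\Rset$ contains two reference states $\tau_0,\tau_1$, the converse holds as well.
\end{lemma}

The proof is given in Appendix~\ref{app:pair}. The lemma leads to our first result.

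\begin{theorem}\label{thm:finite}
For every $n$, there is an AVQC with a qubit input, a classical output and four states, which is $k$-symmetrizable for all $k\le n$ and has a positive capacity.
\end{theorem}

The channels are those of Example~\ref{ex:free} below.

\subsection{Linear Strategies}
Let $V$ be the real linear span of the maps $\N_s$, and let $K_n\subset V^{\otimes n}$ be the convex hull of the maps $\N_{s^n}$. Since channels preserve the trace, there is a linear functional $e$ on $V$ with $e(\N_s)=1$ for all $s$.

\begin{definition}
A \emph{linear strategy} is a linear map $L:\Herm(A)\to V$ with $e\circ L=\Tr$. We write $L(\tau)[\rho]$ for the map $L(\tau)$ applied to $\rho$. The strategy is \emph{realizable} if $L^{\otimes n}(\rho)\in K_n$ for every $n$ and every state $\rho$ on $A^{\otimes n}$. It is \emph{measured} if $L(\rho)=\sum_s\Tr(E_s\rho)\,\N_s$ for some POVM $\{E_s\}$.
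\end{definition}

Measured strategies are realizable. Realizability is a variant of entanglement annihilation between cones \cite{AMH}.

\begin{theorem}\label{thm:linear}
$C(\W)=0$ if and only if there are realizable linear strategies $L,L'$ such that
\begin{equation}\label{eq:LL}
L(\tau)[\rho]=L'(\rho)[\tau]\qquad\text{for all }\rho,\tau\in\Herm(A).
\end{equation}
\end{theorem}

Thus, the jammer never needs more than a fair choice between two tensor powers. The proof is given in Appendix~\ref{app:linear}.

\subsection{A Single-Letter Criterion}
\begin{theorem}\label{thm:qubit}
\mbox{}
\begin{enumerate}
\item[1)] An AVQC with a qubit input has zero capacity if and only if it is qc-symmetrizable.
\item[2)] The same holds for input dimension $d$, provided that every tensor-stable positive map defined on the $d\times d$ matrices is trivial.
\item[3)] The statement fails for input dimension $d$ if some channel with that input dimension is $\infty$-locally entanglement annihilating but not entanglement breaking.
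\end{enumerate}
\end{theorem}

The proof is given in Appendix~\ref{app:qubit}. The criterion in part 1 asks for positive semidefinite $2\times2$ matrices $E_s$ that satisfy finitely many linear equations. Positivity of the capacity is therefore a semidefinite feasibility problem, although by Theorem~\ref{thm:finite} no fixed blocklength decides it. As qc-symmetrizability passes to products, we also obtain the following.

\begin{corollary}\label{cor:nosuper}
If $\W_1,\ldots,\W_k$ have qubit inputs and zero capacity, then $C(\W_1\otimes\cdots\otimes\W_k)=0$.
\end{corollary}

\section{Example}
The following pmfs are used in both chapters. Let $\Yset=\{0\}\cup(\{1,2\}\times\{\pm1\})$, and let $q_\ast$ be the point mass at the erasure symbol $0$. For $w\in[-2,2]^2$, define
\[
q_w(j,a)=\frac14\Big(1+\frac{a\,w_j}{2}\Big),\qquad q_w(0)=0 .
\]
The map $w\mapsto q_w$ is affine. For $0<\delta\le1$ and $0<\eta\le1$, define a qubit POVM by
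\begin{equation}\label{eq:M}
M_{\delta,\eta}(\rho)=(1-\delta)\,q_\ast+\delta\,q_{\eta r(\rho)} .
\end{equation}
Its elements are $(1-\delta)I$ and $\frac\delta4(I+\frac{a\eta}{2}\sigma_j)$.

\begin{example}\label{ex:free}
Let $\W_\eta$ be the pair channel with measurement $M_{1,\eta}$ and the four pmfs $q_s$, $s\in\{\pm1\}^2$. Then:
\begin{enumerate}
\item[(a)] $C(\W_\eta)>0$ if and only if $\eta>1/\sqrt2$.
\item[(b)] For every $n$ there is $\eta_n>1/\sqrt2$ such that, for $1/\sqrt2\le\eta\le\eta_n$, every state of at most $n$ qubits can be simulated.
\end{enumerate}
\end{example}

The analysis is given in Appendix~\ref{app:exfree}. Together with Lemma~\ref{lem:pair}, it proves Theorem~\ref{thm:finite}. Simulations can be multiplied and mixed. Hence, for $1/\sqrt2<\eta\le\eta_n$, the jammer symmetrizes every code whose codewords are separable across blocks of at most $n$ letters. A positive rate requires entanglement over longer blocks, even though each $\N_s$ is a measurement.

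A simulation in this example is a local hidden variable model for two noisy Pauli measurements. Part (a) uses the inequality of Mermin \cite{Mermin}. That incompatible qubit measurements always violate some multipartite Bell inequality was shown by Pl\'avala \emph{et al.} \cite{PGQ}. The argument for part (b) adapts the use of unextendible product sets in \cite{CCH,MRW}.

\chapter{The AVQC under a State Constraint}
\label{chap:cost}

\section{Definitions and Previous Results}

\subsection{Capacity under Constraints}
Let $l:\Sset\to[0,\infty)$ be a cost function that vanishes at some state, and let $l^n(s^n)=\frac1n\sum_il(s_i)$. Under a state constraint $\Lambda>0$, the error must be small only for sequences with $l^n(s^n)\le\Lambda$. The resulting capacity is denoted by $C_\Lambda(\W)$. The \emph{cost} of a pmf on $\Sset^n$ is the expectation of $l^n(S^n)$.

One use of a product $\W_1\otimes\W_2$ costs $l(s_1)+l(s_2)$. A single jammer with constraint $2\Lambda$ can do all that two jammers can do with constraint $\Lambda$ each. Lower bounds on $C_{2\Lambda}(\W_1\otimes\W_2)$ therefore hold for separate jammers too.

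\subsection{In the Absence of Entanglement}
Let $W(y|x,s)$ be a classical AVC. For a pmf $p$ on the inputs, define
\[
\tL(p)=\min_J\sum_{x,s}p(x)J(s|x)\,l(s),
\]
where $J$ ranges over the channels with $\sum_sJ(s|x')W(y|x,s)=\sum_sJ(s|x)W(y|x',s)$ for all $x,x',y$. The minimum over an empty set is $+\infty$.

\begin{theorem}[{\cite[Theorem 3]{CN}}]\label{thm:CN}
If $\max_p\tL(p)<\Lambda$, then $C_\Lambda(W)=0$. If $\max_p\tL(p)>\Lambda$, then
\[
C_\Lambda(W)=\max_{p\,:\,\tL(p)\ge\Lambda}\ \ \min_{P_S\,:\,\E\,l(S)\le\Lambda}I(X;Y)>0,
\]
where $X\sim p$ and $S\sim P_S$ are independent.
\end{theorem}

A product of symmetrizing channels symmetrizes the product AVC, and the costs add. So classical AVCs in the first case of the theorem cannot be superactivated.

The standard converse argument \cite{Ericson,CN} also applies to quantum codewords. We use the following form, proved in Appendix~\ref{app:converse}.

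\begin{lemma}\label{lem:converse}
Suppose that for every $n$, every state on $n$ inputs of a pair channel $\W$ has a simulation of cost at most $\Lambda/8$. Then $C_\Lambda(\W)=0$.
\end{lemma}

\section{Results}

\subsection{Sequential Simulation}
Fix a pair channel with measurement $M$ and pmfs $q_s$. An \emph{unravelling} of $M$ is a POVM $\{E_x\}_{x\in\Xset}$, together with vectors $w(x)\in\R^\Yset$, such that
\begin{equation}\label{eq:unravel}
\sum_x\Tr(E_x\tau)\,w(x)=M(\tau)\qquad\text{for all }\tau .
\end{equation}
The vectors $w(x)$ may be expensive mixtures of the $q_s$. The next lemma trades them for cheap states, without changing the simulated distribution.

Let $\rho$ be a state on $A^{\otimes n}$. Measure the systems in the order $1,\ldots,n$, using at time $i$ an unravelling that may depend on the past outcomes $x^{i-1}$. Let $X^n$ be the outcomes. Fix a classical channel $T(s|x)$, and let $\tS^n$ be the result of sending $X^n$ through $T$ memorylessly. For a pmf $\tG$ on $\Xset$, write $\tG T$ for the output pmf of $T$.

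\begin{lemma}\label{lem:seq}
Let $a,b>0$ satisfy the following condition. Take any $i$, and any value $(x^{i-1},s_{i+1}^n)$ of $(X^{i-1},\tS_{i+1}^n)$ with positive probability. Let $\tG$ be the conditional pmf of $X_i$, and let $w$ be the vectors in use at time $i$. Then for every pmf $G$ with $D(G\|\tG)<\infty$, there is a pmf $F$ on $\Sset$ such that
\begin{align}
\sum_sF(s)\,q_s&=\sum_xG(x)\,w(x),\label{eq:mean}\\
a\sum_sF(s)\,l(s)+D(F\|\tG T)&\le D(G\|\tG)+b .\label{eq:drift}
\end{align}
Under this condition, $\rho$ has a simulation of cost at most $b/a$.
\end{lemma}

The proof is given in Appendix~\ref{app:seq}. The use of the chain rule to limit the influence of many systems on a typical one is borrowed from Brand\~ao and Harrow \cite{BH}. There, the result is an approximation. Symmetrization calls for an exact identity, so here the approximation error is converted into cost.

\subsection{Superactivation}
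\begin{theorem}\label{thm:super}
For every integer $N\ge1$ and every $\kappa\ge2$, there are AVQCs $\W_1,\W_2$, with input dimension $2N$ and classical outputs, and a constraint $\Lambda>0$, such that
\[
C_\Lambda(\W_1)=C_\Lambda(\W_2)=0,\qquad C_{\kappa\Lambda}(\W_1\otimes\W_2)>0 .
\]
Furthermore, $C_{\kappa\Lambda}(\W_1\otimes\W_2)\ge2\log_2N-2$.
\end{theorem}

The proof is given in Appendix~\ref{app:super}. The noiseless channel with the same two inputs has capacity $2\log_2N+2$, so the loss is at most four bits. The effect persists when the joint jammer is stronger than the two separate ones by any fixed factor. For $N=1$, the theorem shows that Corollary~\ref{cor:nosuper} fails under a state constraint.

\section{Example}
The channels behind Theorem~\ref{thm:super} come from one family.

\begin{example}\label{ex:cost}
Let $\Sset=\{\ast\}\cup\{\pm1\}^2\cup\{\pm2\}^2$, with $l(s)=1$ for $s\in\{\pm2\}^2$ and $l(s)=0$ otherwise. Let $\W(\delta,\eta)$ be the pair channel with the measurement \eqref{eq:M} and the nine pmfs $q_s$. For $0<v\le10^{-5}$ and $0<\delta<1$, put
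\[
\mathcal U_v=\W\Big(\frac12,\frac{1+v}{\sqrt2}\Big),\qquad \mathcal V_\delta=\W(\delta,1).
\]
Then:
\begin{enumerate}
\item[(a)] Over $\mathcal U_v$, every state of any number of qubits has a simulation of cost at most $4\cdot10^5\,v^3$.
\item[(b)] Over $\mathcal V_\delta$, every state of any number of qubits has a simulation of cost at most $208\,\delta^2$.
\item[(c)] Over one use of $\mathcal U_v\otimes\mathcal V_\delta$, every simulation of $\ket\Phi=(\ket{00}+e^{i\pi/4}\ket{11})/\sqrt2$ costs at least $v\delta/3$.
\end{enumerate}
\end{example}

The analysis is given in Appendix~\ref{app:excost}. With $\delta=v^{3/2}$, the separate costs are of order $v^3$, while the joint cost is at least of order $v^{5/2}$.

The exponents can be read from Lemma~\ref{lem:seq}, where the cost is the product of a sensitivity $1/a$ and a disturbance $b$. For $\mathcal U_v$ these are of order $v$ and $v^2$. For $\mathcal V_\delta$ both are of order $\delta$. An entangled input exposes the more sensitive channel to the larger disturbance.

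\appendix
\chapter{Without Constraints: Proofs}

\section{Proof of Lemma~\ref{lem:pair}}\label{app:pair}
Identify a pmf $f$ on sequences $y^k$ with the polynomial $\sum_{y^k}f(y^k)\prod_iz_{i,y_i}$. It is homogeneous of degree $k$, and equals $1$ when all variables are $1$. Let $f_\rho$ be the polynomial of $M^k(\rho)$, and $g_\rho$ that of $\sum_{s^k}J(s^k|\rho)q_{s^k}$.

Suppose that the input is $\rho$ and the jammer uses $J(\cdot|\tau)$. The probability of the output $(\{y_i,y_i'\})_{i=1}^k$ is then the coefficient of $\prod_iz_{i,y_i}z_{i,y_i'}$ in $f_\rho g_\tau$. Hence, symmetrization means that
\begin{equation}\label{eq:poly}
f_\rho\,g_\tau=f_\tau\,g_\rho\qquad\text{for all }\rho,\tau\in\Rset .
\end{equation}
This holds if $g_\rho=f_\rho$ for all $\rho\in\Rset$.

Conversely, assume \eqref{eq:poly} and $\tau_0,\tau_1\in\Rset$. Each of $f_{\tau_0},f_{\tau_1}$ is a product of $k$ linear forms. Forms with different $i$ have different variables, and the two forms with the same $i$ are distinct pmfs. Thus $f_{\tau_0}$ and $f_{\tau_1}$ are coprime, and by \eqref{eq:poly}, $f_{\tau_0}$ divides $g_{\tau_0}$. Comparing degrees and normalizations gives $g_{\tau_0}=f_{\tau_0}$. Taking $\tau=\tau_0$ in \eqref{eq:poly} and cancelling, we get $g_\rho=f_\rho$ for all $\rho\in\Rset$. \qed

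\section{Proof of Theorem~\ref{thm:linear}}\label{app:linear}
Let $\Lset_n$ be the set of linear maps $L_n:\Herm(A)^{\otimes n}\to V^{\otimes n}$ such that
\begin{enumerate}
\item[(i)] $L_n(\rho)\in K_n$ for every state $\rho$;
\item[(ii)] $L_n(\tau)[\rho]=L_n(\rho)[\tau]$ for all $\rho,\tau$.
\end{enumerate}
This set is convex and compact. If it is non-empty, then $\W$ is $n$-symmetrizable.

\subsection*{Sufficiency}
By linearity, \eqref{eq:LL} implies $L^{\otimes n}(\tau)[\rho]=L'^{\otimes n}(\rho)[\tau]$. Hence $\frac12(L^{\otimes n}+L'^{\otimes n})\in\Lset_n$ for every $n$, and $C(\W)=0$ by Theorem~\ref{thm:ABBN}.

\subsection*{Necessity}
Suppose that $C(\W)=0$, so that $\W$ is $n$-symmetrizable for every $n$.

\emph{Linearization.} Fix a basis $\{\beta_j\}$ of $\Herm(A)^{\otimes n}$ made of states. Let $\Rset$ be a finite set of states containing it, and let $J$ symmetrize $\W$ on $\Rset$. Put $\N^\rho=\sum_{s^n}J(s^n|\rho)\N_{s^n}$, and define a linear map by $L_n(\beta_j)=\N^{\beta_j}$. Property (ii) holds on the basis, hence everywhere. For $\rho\in\Rset$ and all $j$,
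\[
\N^\rho(\beta_j)=\N^{\beta_j}(\rho)=L_n(\beta_j)[\rho]=L_n(\rho)[\beta_j].
\]
So $L_n(\rho)=\N^\rho\in K_n$. Thus, the linear maps that satisfy (ii), and satisfy (i) on $\Rset$, form a non-empty compact set. These sets decrease as $\Rset$ grows, and so their intersection $\Lset_n$ is non-empty.

\emph{Permutations.} Permuting the $n$ factors of both $\Herm(A)^{\otimes n}$ and $V^{\otimes n}$ preserves $\Lset_n$. By averaging, $\Lset_n$ has a permutation-invariant element.

Let $\omega_1,\ldots,\omega_t$ be a basis of $\Herm(A)$ made of states, with mean $\bar\omega$. For $k\le n$, define the restriction
\[
L_n|_k(\rho)=\big(\mathrm{id}^{\otimes k}\otimes e^{\otimes(n-k)}\big)\,L_n\big(\rho\otimes\bar\omega^{\otimes(n-k)}\big).
\]
It lies in $\Lset_k$. Indeed, (i) is immediate, and (ii) follows by applying (ii) for $L_n$ to the padded inputs and tracing out the last $n-k$ outputs. By compactness and a diagonal argument, there are permutation-invariant $L_k\in\Lset_k$ with $L_{k+1}|_k=L_k$ for all $k$.

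\emph{De Finetti representation.} This step and the next follow the method of \cite{CFS,BL}. Choose a basis $f_1,\ldots,f_m$ of the dual of $V$, with $\sum_bf_b=e$ and $f_b(\N_s)>0$ for all $b,s$. A small perturbation of $(e/m,\ldots,e/m)$ will do. Write $\omega_{a^k}$ and $f_{b^k}$ for tensor products. Then
\[
P_k(a^k,b^k)=t^{-k}f_{b^k}\big(L_k(\omega_{a^k})\big)
\]
is a consistent family of exchangeable pmfs. By de Finetti's theorem, $P_k=\int P^{\otimes k}\,\mu(dP)$ for a probability measure $\mu$ on the pmfs $P(a,b)$.

Define a linear map $L_P$ by $f_b(L_P(\omega_a))=tP(a,b)$. Then
\begin{equation}\label{eq:deF}
L_k=\int L_P^{\otimes k}\,\mu(dP)\qquad\text{for all }k.
\end{equation}
Under $P_k$, the sequence $a^k$ is uniform. By uniqueness of the de Finetti measure, every $P$ in the support of $\mu$ has a uniform first marginal. For such $P$ we have $e\circ L_P=\Tr$, so $L_P$ is a linear strategy.

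\emph{Realizability.} Let $\rho$ be a state on $A^{\otimes k}$, and let $g$ be a linear functional that is nonnegative on $K_k$. Then $g\otimes f_{b^j}$ is nonnegative on $K_{k+j}$, and by \eqref{eq:deF},
\[
\int g\big(L_P^{\otimes k}(\rho)\big)\prod_{i=1}^jP(a_i,b_i)\,\mu(dP)=t^{-j}(g\otimes f_{b^j})\big(L_{k+j}(\rho\otimes\omega_{a^j})\big)\ge0 .
\]
A nonnegative continuous function on the simplex is the uniform limit of its Bernstein polynomials, which are nonnegative combinations of these monomials. Therefore, $g(L_P^{\otimes k}(\rho))\ge0$ on the support of $\mu$. As $g$ is arbitrary, $L_P^{\otimes k}(\rho)$ lies in the cone generated by $K_k$. The functional $e^{\otimes k}$ takes the value $1$ on it, so it lies in $K_k$. Thus $L_P$ is realizable for every $P$ in the support.

\emph{Symmetry.} Define linear maps from $\Herm(A)\otimes\Herm(A)$ to $\Herm(B)$ by
\[
\Gamma_P(\rho\otimes\tau)=L_P(\tau)[\rho],\qquad \Gamma'_P(\rho\otimes\tau)=L_P(\rho)[\tau].
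\]
By (ii) and \eqref{eq:deF}, $\int\Gamma_P^{\otimes k}\,d\mu=\int\Gamma_P'^{\otimes k}\,d\mu$ for every $k$. The entries of $\Gamma^{\otimes k}$ include all monomials of degree $k$ in the entries of $\Gamma$. So the bounded random matrices $\Gamma_P$ and $\Gamma'_P$ have the same moments, and hence the same law. Their supports are the images of the compact support of $\mu$. Consequently, $\Gamma_P=\Gamma'_{P'}$ for some $P,P'$ in that support. This is \eqref{eq:LL}, with $L=L_P$ and $L'=L_{P'}$. \qed

\section{Proof of Theorem~\ref{thm:qubit}}\label{app:qubit}

\subsection*{Parts 1 and 2}
By Theorem~\ref{thm:MRW}, part 1 is a case of part 2. We have seen that qc-symmetrizability implies zero capacity. Suppose that $C(\W)=0$, and let $L,L'$ be as in Theorem~\ref{thm:linear}. If both are measured, then the average of their POVMs symmetrizes $\W$. It remains to show that a realizable strategy $L$ that is not measured yields a non-trivial tensor-stable positive map. The argument adapts the one given for annihilating channels in \cite{MRW}.

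The maps $\rho\mapsto\sum_s\Tr(E_s\rho)\N_s$ with $E_s\succeq0$ form a convex cone. The cone is closed, since composing such a map with $e$ recovers $\sum_sE_s$, which bounds each $E_s$. A linear strategy in the cone has $\sum_sE_s=I$, so $L$ lies outside it.

Let $\operatorname{tr}$ denote the trace of a linear operator on the vector space $\Herm(A)$. By separation, there is a linear map $Q:V\to\Herm(A)$ such that $\operatorname{tr}(Q\circ L)<0$, while $\sum_s\Tr(E_sQ(\N_s))\ge0$ for all $E_s\succeq0$. The latter means that $Q(\N_s)\succeq0$ for all $s$. A completely positive map with Kraus operators $X_j$ has $\operatorname{tr}$ equal to $\sum_j|\Tr X_j|^2\ge0$. Hence $Q\circ L$ is not completely positive.

Put $\widehat Q(\N)=Q(\N)\oplus Q(\N)^T$ and $\Psi=\widehat Q\circ L$. Since $L$ is realizable, $\Psi^{\otimes n}$ sends each state to a mixture of the positive operators $\bigotimes_i\widehat Q(\N_{s_i})$. So $\Psi$ is tensor-stable positive. The map $Q\circ L$ is a diagonal block of $\Psi$, and also of $\Psi$ followed by transposition. Neither is therefore completely positive, and $\Psi$ is non-trivial. \qed

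\subsection*{Part 3}
Let $\mathcal T$ be such a channel. For $\varepsilon>0$, take a polytope of Hermitian matrices of trace one that contains all states of the output system, and whose vertices $\nu_s$ are within $\varepsilon$ of that set. If $\mathcal T=\sum_s\Tr(E_s\,\cdot)\,\nu_s$ for a POVM $\{E_s\}$, then $\mathcal T$ is within $O(\varepsilon)$ of an entanglement-breaking channel. These channels form a closed set, so we can fix $\varepsilon$ for which no such POVM exists.

Let $M_0$ be an informationally complete measurement, mixed with enough uniform noise that each $q_s=M_0(\nu_s)$ is a pmf. The measurement $M=M_0\circ\mathcal T$ is not constant, as constant channels are entanglement breaking. Consider the pair channel with $M$ and $\{q_s\}$.

Every output of $\mathcal T^{\otimes n}$ is a mixture of product states, hence of the products $\nu_{s_1}\otimes\cdots\otimes\nu_{s_n}$. So every state can be simulated, and the capacity is zero by Lemma~\ref{lem:pair} and Theorem~\ref{thm:ABBN}. If a POVM $\{E_s\}$ symmetrized the channel, Lemma~\ref{lem:pair} would give $M_0\circ\mathcal T=\sum_s\Tr(E_s\,\cdot)\,M_0(\nu_s)$. Since $M_0$ is injective, this contradicts the choice of $\varepsilon$. \qed

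\section{Analysis of Example~\ref{ex:free}}\label{app:exfree}

\subsection*{Part (a)}
For $\eta\le1/\sqrt2$, the operators $\frac14(I+\eta\,x\cdot\sigma)$, $x\in\{\pm1\}^2$, form a POVM whose outcome has mean $\eta r(\rho)$. The outcome distribution thus simulates $\rho$. By Lemma~\ref{lem:pair}, $\W_\eta$ is qc-symmetrizable.

Next, define a linear functional on $\R^\Yset$ by
\begin{equation}\label{eq:zeta}
\zeta(q)=4\sum_{a=\pm1}a\,\big(q(1,a)+i\,q(2,a)\big).
\end{equation}
Then $\zeta(q_w)=w_1+iw_2$ and $\zeta(q_\ast)=0$. Moreover, $\zeta(M_{\delta,\eta}(\rho))=2\delta\eta\Tr(\rho\ket0\bra1)$.

Every mixture of the pmfs $q_{s^k}$ has $|\zeta^{\otimes k}|\le2^{k/2}$. For the state $\rho$ with vector $(\ket{0^k}+\ket{1^k})/\sqrt2$, we have $\zeta^{\otimes k}(M_{1,\eta}^{\otimes k}(\rho))=2^{k-1}\eta^k$. So this state cannot be simulated if $(\sqrt2\,\eta)^k>2$. By Lemma~\ref{lem:pair} and Theorem~\ref{thm:ABBN}, $C(\W_\eta)>0$ for all $\eta>1/\sqrt2$.

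\subsection*{Part (b)}
Put
\begin{equation}\label{eq:Ex}
E_x=\frac14\Big(I+\frac{x\cdot\sigma}{\sqrt2}\Big),\qquad x\in\{\pm1\}^2 .
\end{equation}
These operators have rank one and distinct ranges, and $M_{1,1/\sqrt2}(\rho)=\sum_x\Tr(E_x\rho)\,q_x$. Let $U$ be the span of the four pmfs $q_x$. Let $Z_k$ be the cone generated by the $q_{x^k}$, which spans $U^{\otimes k}$.

For a nonzero functional $g$ on $U^{\otimes k}$ that is nonnegative on $Z_k$, define
\[
H_g=\sum_{x^k}g(q_{x^k})\,E_{x_1}\otimes\cdots\otimes E_{x_k}.
\]
We claim that $H_g$ is positive definite. This is clear for $k=0$. For $k\ge1$, put $g_x=g(q_x\otimes\cdot)$, so that $H_g=\sum_xE_x\otimes H_{g_x}$. The functionals $g_x$ are nonnegative on $Z_{k-1}$ and not all zero. Since $q_w$ is affine in $w$,
\[
g_{(1,1)}+g_{(-1,-1)}=g_{(1,-1)}+g_{(-1,1)} .
\]
Hence $g_x$ and $g_{x'}$ are nonzero for some $x\ne x'$. By induction, $H_g\succeq c\,(E_x+E_{x'})\otimes I$ for some $c>0$, which proves the claim.

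It follows that $g(M_{1,1/\sqrt2}^{\otimes k}(\rho))=\Tr\rho H_g>0$ for every such $g$ and every state $\rho$. That is, $M_{1,1/\sqrt2}^{\otimes k}(\rho)$ is in the interior of $Z_k$ within $U^{\otimes k}$. The vectors $M_{1,\eta}^{\otimes k}(\rho)$ lie in $U^{\otimes k}$ and are continuous in $(\eta,\rho)$. By compactness, they belong to $Z_k$ for all states $\rho$ and all $k\le n$, when $\eta$ is close enough to $1/\sqrt2$. A pmf in $Z_k$ is a mixture of the $q_{x^k}$, as required. \qed

\chapter{State Constraints: Proofs}

\section{Proof of Lemma~\ref{lem:converse}}\label{app:converse}
Consider a code with $K\ge2$ messages. Let $J(\cdot|\rho_m)$ simulate $\rho_m$ at cost at most $\Lambda/8$. Let $\epsilon(m,m')$ be the probability of error when $m$ is sent and the states are drawn from $J(\cdot|\rho_{m'})$. By Lemma~\ref{lem:pair}, the output is the same for $(m,m')$ and $(m',m)$. Hence $\epsilon(m,m')+\epsilon(m',m)\ge1$ for $m\ne m'$.

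Draw $S^n$ from $\frac1K\sum_{m'}J(\cdot|\rho_{m'})$. Then $\E P_e(S^n)\ge(K-1)/(2K)\ge1/4$. By Markov's inequality, $\Pr(l^n(S^n)>\Lambda)\le1/8$. So some $s^n$ with $l^n(s^n)\le\Lambda$ has $P_e(s^n)\ge1/8$. \qed

\section{Proof of Lemma~\ref{lem:seq}}\label{app:seq}
\emph{Forward pass.} Let $W_i=w(X_i)$, with the vectors in use at time $i$. Thus $W_i$ is a function of $X^i$. The probability of $x^n$ is $\Tr\rho(E_{x_1}\otimes\cdots\otimes E_{x_n})$, where the $i$th POVM depends on $x^{i-1}$. By \eqref{eq:unravel}, the tensor $\sum_xE_x\otimes w(x)$ is the same for all unravellings. Summing over $x_n$, then over $x_{n-1}$, and so on, we obtain
\begin{equation}\label{eq:forward}
\E\,[W_1\otimes\cdots\otimes W_n]=M^{\otimes n}(\rho).
\end{equation}

\emph{Backward pass.} We define $S_n,S_{n-1},\ldots,S_1$ in this order. Once $S_{i+1}^n$ is defined, put
\[
\Delta_i=D\big(P_{X^i,S_{i+1}^n}\,\big\|\,P_{X^i,\tS_{i+1}^n}\big).
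\]
In particular, $\Delta_n=0$. Suppose that $\Delta_i<\infty$. Let $z$ be a value of $Z_i=(X^{i-1},S_{i+1}^n)$ with positive probability. Let $G_z$ be the conditional pmf of $X_i$ given $Z_i=z$, and let $\tG_z$ be its conditional pmf given $(X^{i-1},\tS_{i+1}^n)=z$. As $\Delta_i$ is finite, $\tG_z$ is defined and $D(G_z\|\tG_z)<\infty$. Let $F_z$ satisfy \eqref{eq:mean} and \eqref{eq:drift} for this pair. Given $Z_i=z$, draw $S_i\sim F_z$ with fresh randomness.

\emph{Cost.} Conditioned on $(X^{i-1},\tS_{i+1}^n)=z$, the pmf of $\tS_i$ is $\tG_zT$. Let $\Delta$ be the divergence between the laws of $(X^{i-1},S_{i+1}^n)$ and $(X^{i-1},\tS_{i+1}^n)$. The chain rule gives
\[
\Delta_i=\Delta+\E\,D(G_{Z_i}\|\tG_{Z_i}),\qquad
\Delta_{i-1}=\Delta+\E\,D(F_{Z_i}\|\tG_{Z_i}T).
\]
By \eqref{eq:drift},
\[
\Delta_{i-1}\le\Delta_i+b-a\,\E\,l(S_i).
\]
So $\Delta_{i-1}$ is finite, and the construction continues. Summing over $i$ and using $\Delta_0\ge0$, we get $\E\,l^n(S^n)\le b/a$.

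\emph{Exactness.} By \eqref{eq:mean}, $\E[q_{S_i}|Z_i]=\E[W_i|Z_i]$. The vectors $W_j$ for $j<i$, and $q_{S_j}$ for $j>i$, are functions of $Z_i$. Therefore,
\[
\E\,[W_1\otimes\cdots\otimes W_i\otimes q_{S_{i+1}}\otimes\cdots\otimes q_{S_n}]
\]
does not depend on $i$. Comparing $i=0$ with \eqref{eq:forward}, we see that the pmf of $S^n$ simulates $\rho$. \qed

\section{Analysis of Example~\ref{ex:cost}}\label{app:excost}

\subsection*{Part (a)}
At every time, use the POVM \eqref{eq:Ex} on $\Xset=\{\pm1\}^2$, with
\[
w(x)=\tfrac12q_\ast+\tfrac12q_{(1+v)x}.
\]
The outcome has mean $r(\tau)/\sqrt2$, so \eqref{eq:unravel} holds. Let
\[
T(\ast|x)=\tfrac12,\qquad T(x|x)=\tfrac12(1-v^2),\qquad T(2x|x)=\tfrac12v^2 .
\]
The measurements are not adaptive. Conditioning on $(X^{i-1},\tS_{i+1}^n)$ thus amounts to applying a positive operator to the other qubits. Hence $\tG(x)=\Tr E_x\tau$ for some qubit state $\tau$. The covariance matrix of $\tG$ is then
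\begin{equation}\label{eq:cov}
I-\tfrac12r(\tau)r(\tau)^T\succeq\tfrac12I .
\end{equation}

We verify the condition of Lemma~\ref{lem:seq} with $a=1/(1024v)$ and $b=385v^2$. This suffices, as $b/a<4\cdot10^5v^3$. Let $G$ have mean $m$ and covariance matrix $\Sigma$, and write $D=D(G\|\tG)$. We take $F(\ast)=\frac12$. Then \eqref{eq:mean} holds if the remaining part of $F$, normalized, has mean $(1+v)m$.

\emph{Case 1: $\Sigma\succeq\frac14I$.} Put
\[
u(x)=v\,\langle\Sigma^{-1}m,\,x-m\rangle,\qquad G'(x)=G(x)(1+u(x)).
\]
Then $|u|\le v\cdot4\sqrt2\cdot2\sqrt2=16v\le\frac14$, and $\sum_xG(x)u(x)=0$. So $G'$ is a pmf, and its mean is $m+v\Sigma\Sigma^{-1}m=(1+v)m$. Let $F(x)=\frac12G'(x)$, which has no cost.

The function $\varphi(t)=t\ln t-t+1\ge0$ satisfies
\[
\varphi(t(1+u))=(1+u)\varphi(t)-u+t(1+u)\ln(1+u).
\]
Take $t=G(x)/\tG(x)$ and average with respect to $\tG$. This gives
\[
D(G'\|\tG)\le\tfrac54D+\sum_x\big(G(x)-\tG(x)\big)u(x)+D(G'\|G).
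\]
By Pinsker's inequality, the middle term is at most $16v\sqrt{2D}\le\frac14D+2(16v)^2$. The last term is at most $\sum_xG(x)u(x)^2\le(16v)^2$. Hence,
\[
D(F\|\tG T)=\tfrac12\Big(D(G'\|\tG)+\ln\frac1{1-v^2}\Big)\le\tfrac12\big(\tfrac32D+768v^2+2v^2\big)\le D+b .
\]

\emph{Case 2: otherwise.} For some unit vector $c$, the function $h(x)=\langle c,x-m\rangle^2$ has mean less than $\frac14$ under $G$. By \eqref{eq:cov}, its mean under $\tG$ is at least $\frac12$. Since $0\le h\le8$, we have $\|G-\tG\|_1>\frac1{16}$, and so $D>\frac1{512}$ by Pinsker's inequality.

Let $F(x)=\frac12(1-v)G(x)$ and $F(2x)=\frac12vG(x)$. The mean is as required, and the cost is $v/2$. Furthermore,
\[
D(F\|\tG T)=\tfrac12\Big(D+v\ln\frac1v+(1-v)\ln\frac{1-v}{1-v^2}\Big)\le\tfrac12D+\tfrac12v\ln\frac1v .
\]
For $v\le10^{-5}$ we have $v\ln(1/v)\le\frac1{1024}$. The left side of \eqref{eq:drift} is therefore at most $\frac1{2048}+\frac12D+\frac1{2048}\le D$.

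\subsection*{Part (b)}
Here the measurements are chosen causally. Given $x^{i-1}$, let $\tau$ be the conditional state of qubit $i$, and put $r=r(\tau)$. Among the four vectors $(\pm1,0),(0,\pm1)$, let $u_0$ maximize $\langle u_0,r\rangle$. Each of the other three vectors $u$ then has
\begin{equation}\label{eq:slack}
\langle u,r\rangle\le1/\sqrt2 .
\end{equation}
Let $u_1,u_2$ be the rotations of $u_0$ by $\pm2\pi/3$. For $x\in\Xset=\{0,1,2\}$, use
\[
E_x=\tfrac13(I-u_x\cdot\sigma),\qquad w(x)=(1-\delta)q_\ast+\delta\,q_{-2u_x}.
\]
Since $\sum_xu_x=0$ and $\sum_xu_xu_x^T=\frac32I$, the mean of $-2u_X$ on any input state $\tau'$ is $r(\tau')$. So \eqref{eq:unravel} holds. Let $T(\ast|x)=1-\delta$, and $T(s|x)=\delta/8$ for the other eight states. Then $\tS^n$ is independent of $X^n$. Hence $\tG(x)=\Tr E_x\tau$ and $-2\sum_x\tG(x)u_x=r$.

Given $G$, put $m=-2\sum_xG(x)u_x\in[-2,2]^2$. Let $F'$ be a pmf with mean $m$, supported on $\{\pm1\}^2$ if $m\in[-1,1]^2$, and on $\{\pm2\}^2$ otherwise. Let $F(\ast)=1-\delta$ and $F=\delta F'$ elsewhere. Then \eqref{eq:mean} holds, and $D(F\|\tG T)\le\delta\ln8$.

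The cost of $F$ is zero if $m\in[-1,1]^2$, and $\delta$ otherwise. In the latter case, $\langle u,m\rangle>1$ for one of the four coordinate vectors $u$. This vector is not $u_0$, because $\langle u_0,m\rangle=1-3G(0)\le1$. By \eqref{eq:slack},
\[
1-\frac1{\sqrt2}<\langle u,m-r\rangle\le2\|G-\tG\|_1 ,
\]
and Pinsker's inequality gives $D(G\|\tG)>\frac1{100}$. Thus \eqref{eq:drift} holds with $a=1/(100\delta)$ and $b=\delta\ln8$. Finally, $b/a<208\,\delta^2$.

\subsection*{Part (c)}
We use the inequality of Clauser \emph{et al.} \cite{CHSH}. Let $\zeta$ be as in \eqref{eq:zeta}, and let $\chi(q)=\sum_{y\ne0}q(y)$. On $\R^\Yset\otimes\R^\Yset$, define
\[
\mathcal B=\operatorname{Re}\big[(1-i)\,\zeta\otimes\zeta\big]-2\,\chi\otimes\chi .
\]
If $s=\ast$ or $s'=\ast$, then $\mathcal B(q_s\otimes q_{s'})=0$. Otherwise, let $j=l(s)+l(s')\in\{0,1,2\}$. Then $\zeta(q_s)\zeta(q_{s'})$ is $2^{j+1}$ times a fourth root of unity, so $\mathcal B(q_s\otimes q_{s'})\le2^{j+1}-2\le3j$. In all cases,
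\begin{equation}\label{eq:bell}
\mathcal B(q_s\otimes q_{s'})\le3\big(l(s)+l(s')\big).
\end{equation}

Now apply the measurements of $\mathcal U_v$ and $\mathcal V_\delta$ to $\ket\Phi$. On the resulting pmf, $\chi\otimes\chi$ equals $\delta/2$, and
\[
\zeta\otimes\zeta=\frac{1+v}{\sqrt2}\cdot2\delta\cdot\frac{e^{i\pi/4}}2 .
\]
So $\mathcal B$ equals $(1+v)\delta-\delta=v\delta$. Averaging \eqref{eq:bell} over a simulation of $\ket\Phi$ shows that its cost is at least $v\delta/3$. \qed

\section{Proof of Theorem~\ref{thm:super}}\label{app:super}
Take $\delta=v^{3/2}$ and $\Lambda=3.2\cdot10^6\,v^3$, with $v\le10^{-5}$ so small that
\begin{equation}\label{eq:choice}
\kappa\Lambda<v^{5/2}/6 .
\end{equation}
For $\kappa=2$, the value $v=10^{-16}$ will do.

We attach an $N$-ary label to the channels of Example~\ref{ex:cost}. Given a pair channel with $M$ and $\{q_s\}$, extend its input to $\C^2\otimes\C^N$. The new measurement applies $M$ to the qubit and reads the label $k$ in the standard basis. The new states are the pairs $(s,k)$, with cost $l(s)$, and the pmf of $(s,k)$ is the product of $q_s$ and the point mass at $k$. Let $\W_1$ and $\W_2$ be the pair channels obtained in this way from $\mathcal U_v$ and $\mathcal V_\delta$.

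\subsection*{The Separate Channels}
Consider a state on $n$ inputs of $\W_1$, or of $\W_2$. To simulate it, draw $k^n$ from the distribution of its labels. Then draw $s^n$ from a simulation of the state of the $n$ qubits conditioned on $k^n$. By parts (a) and (b) of Example~\ref{ex:cost}, the cost is at most $4\cdot10^5v^3=\Lambda/8$. By Lemma~\ref{lem:converse}, $C_\Lambda(\W_1)=C_\Lambda(\W_2)=0$.

\subsection*{The Product Channel}
Let $\tau_0,\tau_1$ be two-qubit reference states for $\mathcal U_v\otimes\mathcal V_\delta$. Restrict each use of $\W_1\otimes\W_2$ to the $3N^2$ inputs
\[
\rho\otimes\ket{k_1}\bra{k_1}\otimes\ket{k_2}\bra{k_2},\qquad\rho\in\{\ket\Phi\bra\Phi,\tau_0,\tau_1\},\quad k_1,k_2\in\{1,\ldots,N\}.
\]
The outputs are classical, so this is a classical AVC. Its codes are codes for $\W_1\otimes\W_2$.

The input set contains reference states. By Lemma~\ref{lem:pair}, every symmetrizing $J$ simulates each input. Discarding the labels of a simulation gives a simulation of the qubit part, at the same cost. By part (c) of Example~\ref{ex:cost}, every input with qubit part $\ket\Phi$ thus costs at least $v\delta/3$.

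Let $p$ assign probabilities $\frac12,\frac14,\frac14$ to the three qubit parts, with independent uniform labels $K_1,K_2$. By \eqref{eq:choice},
\[
\tL(p)\ge v\delta/6>\kappa\Lambda .
\]
Theorem~\ref{thm:CN} now gives $C_{\kappa\Lambda}(\W_1\otimes\W_2)>0$.

Whatever the state, each of the two output pairs leaves at most two candidates for the corresponding label. Hence, for the input distribution $p$ and every state distribution,
\[
I(X;Y)\ge H(K_1,K_2)-H(K_1,K_2|Y)\ge2\log_2N-2 .
\]
The lower bound on the capacity follows from Theorem~\ref{thm:CN} as well. \qed

\end{document}
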